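\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fld}{\mathit{FLD}}
\newcommand{\ld}{\mathit{LD}}
\newcommand{\Fo}{\mathring{F}}
\newcommand{\No}{\mathring{N}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\inp}{in}

\title[Trivializing the circle one stratum at a time]
{Trivializing the circle in the framed little disks, one stratum at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
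\subjclass[2020]{55P48, 18M75, 14H10}

\begin{document}

\begin{abstract}
Drummond-Cole proved that the homotopy quotient of the framed little disks operad by the circle is the genus zero Deligne--Mumford--Knudsen operad. This paper gives a short proof. In the Fulton--MacPherson model of the framed little disks, the strict quotient is already the Deligne--Mumford--Knudsen operad, and the gluing lemma, applied one stratum at a time, shows that it is also the homotopy quotient.
\end{abstract}

\maketitle

\section{Introduction}

Genus zero surfaces can be composed in two ways. Sewing them along parameterized boundary circles leads to the operad $\fld$ of framed little disks, whose unary operations include the circle of rotations. Joining them at marked points leads to the Deligne--Mumford--Knudsen operad $\Mbar$ of stable nodal curves, whose only unary operation is the identity. Kontsevich proposed that the circle accounts for the entire difference between the two, and Drummond-Cole~\cite{DC} established this in the following form.

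\begin{thm}\label{thm:main}
Let $I$ be the trivial operad. The homotopy pushout of the diagram of topological operads
\[
\xymatrix{S^1\ar[r]\ar[d]&I\\ \fld}
\]
is connected to $\Mbar$ by a zigzag of weak equivalences of operads.
\end{thm}

Derived mapping spaces turn homotopy pushouts into homotopy pullbacks, and $I$ is initial. So the theorem has the following consequence, which for an endomorphism operad is a statement about representations.

\begin{cor}
For every operad $\cO$, the derived mapping space $\Map(\Mbar,\cO)$ is weakly equivalent to the homotopy fiber of $\Map(\fld,\cO)\to\Map(S^1,\cO)$ over the trivial map.
\end{cor}

The contribution of this paper is a simpler proof of Theorem~\ref{thm:main}. The proof in~\cite{DC} replaces $I$ by a contractible monoid of possibly degenerate annuli, and compares the resulting pushout with $\Mbar$ by explicit homotopies of nested circles over an open cover. Oancea and Vaintrob~\cite{OV} found a second proof, which extends to higher genus, and Deshmukh~\cite{De} proved a version for properads. As noted in~\cite{OV}, these three arguments share a step: one must show that erasing the seams from a surface that has been cut into pieces is a weak equivalence. The proof below has no such step. Its main argument is an induction over a finite filtration, and it needs no estimates, open covers, or explicit cofibrant resolutions.

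Algebraic versions of the theorem in characteristic zero appear in~\cite{DK,DCV,KMS}, and for configurations in $\C^d$ in~\cite{DHSS}. Khoroshkin and Willwacher~\cite{KW} treat an analogue for the real locus of $\Mbar$, starting from its cell decomposition.

\section{Executive summary}\label{sec:summary}

Here we reduce the theorem to four propositions and say where their ingredients come from. Definitions are collected in Section~\ref{sec:operads}, and conventions for spaces, model categories, and trees are in two brief appendices.

Let $F$ be the Fulton--MacPherson operad of the plane and let $K=F\rtimes S^1$ be its framed version. We regard a monoid as an operad which is empty outside arity one. For any topological monoid $A$ with a homomorphism $S^1\to A$, let $K_A$ be the strict pushout
\[
\xymatrix{S^1\ar[r]\ar[d]&A\ar[d]\\ K\ar[r]&K_A.}
\]
The main point, proved in Section~\ref{sec:cells}, is that this construction is homotopy invariant with no hypothesis on $S^1\to A$.

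\begin{prop}\label{prop:invariance}
If $A\to A'$ is a weak equivalence of monoids under $S^1$, then $K_A\to K_{A'}$ is a weak equivalence.
\end{prop}

In particular, $A'$ may be a point. Section~\ref{sec:dmk} identifies the pushout in that case.

\begin{prop}\label{prop:dmk}
The operad $K_I$ is isomorphic to $\Mbar$.
\end{prop}

The other two propositions are versions of known results. The first is a case of left properness for operads (see~\cite{Sp,BB}). The second is the framed form of the equivalence between $F$ and the little disks~\cite[Proposition~4.9]{Sa}. We prove both anyway, in Sections~\ref{sec:proper} and~\ref{sec:disks}.

\begin{prop}\label{prop:proper}
Let $\cO\to\cO'$ be a weak equivalence of operads which are empty in arity zero. Let $H\to H'$ be a cofibration of operads which are empty outside arity one. Then for any map $H\to\cO$, the map $\cO\sqcup_HH'\to\cO'\sqcup_HH'$ is a weak equivalence.
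\end{prop}

\begin{prop}\label{prop:disks}
The operads $\fld$ and $K$ are connected by a zigzag of weak equivalences of operads under $S^1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:disks}, we may replace $\fld$ by $K$. Choose a cofibrant model $\widetilde K\gets H\to H'$ of the diagram $K\gets S^1\to I$. Only the empty space maps to the empty space, so $H$ and $H'$ are monoids and $\widetilde K$ is empty in arity zero. For the same reason $A=S^1\sqcup_HH'$, which maps to $I$, is a monoid.

Proposition~\ref{prop:proper}, applied to $H\to S^1$, says that $H'\to A$ is a weak equivalence. Hence so is $A\to I$. Now consider the maps out of the homotopy pushout
\[
\widetilde K\sqcup_HH'\longrightarrow K\sqcup_HH'=K_A\longrightarrow K_I\cong\Mbar.
\]
The first is a weak equivalence by Proposition~\ref{prop:proper}, and the second by Proposition~\ref{prop:invariance}. The isomorphism is Proposition~\ref{prop:dmk}.
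\end{proof}

Beyond the general background in Appendix~\ref{app:background}, we quote only the classical descriptions of $F$ and $\Mbar$ in Facts~\ref{fact:F} and~\ref{fact:M}. No result of~\cite{DC,OV,De} is used, but several ideas are borrowed. The operad $K$ is that of Kimura, Stasheff, and Voronov~\cite{KSV} (see~\cite{GS}), and its projection to $\Mbar$ is well known. That the boundary strata of $F$ behave like operadic cell attachments is the idea behind Salvatore's proof that $F$ is cofibrant~\cite{Sa}. Trees with edges labeled by a monoid go back to Boardman and Vogt~\cite{BV}. Such trees, a slice for the rotations, and an inductive gluing argument all appear in~\cite[Section~6]{DC}. The retraction in Section~\ref{sec:disks} is adapted from~\cite[Section~5]{DC}.

The saving comes from the direction of the filtration. In~\cite{DC}, a tree is put in normal form by \emph{contracting} the edges whose labels lie in $S^1$. The gluing argument then needs $S^1\to A$ to be a cofibration, which excludes $A=I$. Since $F$ is free as an operad of sets, we can instead \emph{expand} the vertices. The cofibrations we need are then boundary inclusions of manifolds, whatever $A$ is.

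As for extensions, we expect the same method to apply to configurations in $\C^d$, with the products in Lemma~\ref{lemma:cells} replaced by fiber bundles. We do not pursue this, and we make no claim about higher genus or about operations of arity zero.

\section{Variations on configuration spaces}\label{sec:operads}

This section recalls the operads in the proof. Operads are indexed by finite sets, and all those defined here are empty on $\emptyset$, as in~\cite{DC}. A partial composition $\circ_i$ takes $\cO(S)\times\cO(S')$ to $\cO(S'')$, where $i\in S$ and $S''=(S\setminus\{i\})\sqcup S'$. We write $\pi:S''\to S$ for the map collapsing $S'$ to $i$. Let $\Aff$ be the group of maps $z\mapsto c+rz$ of $\C$ with $r\ne0$, and let $\Aff_+$ be the subgroup where $r$ is real and positive.

\begin{defi}[see~\cite{SW}]
Let $S^1$ act on an operad $\cO$ by automorphisms. The \emph{semidirect product} has spaces $(\cO\rtimes S^1)(S)=\cO(S)\times(S^1)^S$ and composition
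\[
\bigl(x,(g_s)\bigr)\circ_i\bigl(y,(h_t)\bigr)=\bigl(x\circ_i(g_iy),\ (g_s)_{s\ne i},\ (g_ih_t)_{t\in S'}\bigr).
\]
It contains $\cO$ and $S^1$. A map out of it is the same as a pair of maps out of $\cO$ and $S^1$ whose images satisfy
\begin{equation}\label{eq:semidirect}
g\circ x=(gx)\circ(g,\dots,g)\qquad\text{for }g\in S^1,\ x\in\cO(S).
\end{equation}
\end{defi}

\begin{defi}
A point of $\fld(S)$ is a family, indexed by $S$, of elements $z\mapsto c_s+r_sz$ of $\Aff$ taking the closed unit disk to pairwise disjoint subsets of itself. Following~\cite{DC}, we require $|c_s|+|r_s|<1$ unless $c_s=0$. The operad structure is composition of maps. The \emph{little disks} $\ld$ are the suboperad where all the maps lie in $\Aff_+$. The circle acts on $\ld$ by rotating the centers $c_s$, and $\fld=\ld\rtimes S^1$.
\end{defi}

\begin{defi}
For a finite set $J$ with $|J|\ge2$, let $\Sigma(J)$ be the sphere of nonconstant maps $J\to\C$ modulo $\Aff_+$. The spaces
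\[
P(S)=\prod_{J\subset S,\ |J|\ge2}\Sigma(J)
\]
form an operad, in which $(x\circ_iy)_J$ is $y_J$ if $J\subset S'$, and is $x_{\pi(J)}\circ\pi|_J$ otherwise. For $|S|\ge2$, restriction to subsets embeds $\Fo(S)=\Emb(S,\C)/\Aff_+$ in $P(S)$. The \emph{Fulton--MacPherson space} $F(S)$ is its closure. For $|S|=1$, it is a point.
\end{defi}

For a stable tree $T$, put $F(T)=\prod_{v\in V(T)}F(\inp(v))$, and define $\Fo(T)$ likewise. Let $\partial F(T)=F(T)\setminus\Fo(T)$.

\begin{fact}\label{fact:F}
The spaces $F(S)$ form a suboperad of $P$. For $|S|\ge2$, the space $F(S)$ is a compact manifold with corners whose interior is $\Fo(S)$. Composition along stable $S$-trees is a bijection $\coprod_T\Fo(T)\to F(S)$.
\end{fact}

See~\cite[Section~3.2]{GJ}, \cite{Sa}, or~\cite[Chapter~5]{LV}, and~\cite{Ga} for the presentation inside a product of spheres. The last assertion says that $F$ is free on $\Fo$ as an operad of sets. Rotation of the plane gives an action of $S^1$ on $F$ by automorphisms, and we set $K=F\rtimes S^1$.

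\begin{defi}
For $|S|\ge2$, let $\M(S)=\Emb(S,\C)/\Aff=\Fo(S)/S^1$. Let $\Mbar(S)$ be the moduli space of stable genus zero curves marked by $S\sqcup\{\infty\}$, with its usual topology. For $|S|=1$, it is a point. Composition joins two curves at a node.
\end{defi}

\begin{fact}[\cite{Kn}]\label{fact:M}
The space $\Mbar(S)$ is compact Hausdorff, and the maps $\Mbar(S)\to\Mbar(J)$ which forget marked points and stabilize are continuous. Recording the dual tree and the components of a curve gives a bijection
\[
\Mbar(S)\cong\coprod_T\prod_{v\in V(T)}\M(\inp(v)),
\]
where $T$ runs over stable $S$-trees, under which composition is grafting. For $|J|=3$, the space $\Mbar(J)$ is $\Sigma(J)/S^1\cong\C P^1$, the three nodal curves being the three configurations in which two points coincide.
\end{fact}

\section{Decomposing a pushout}\label{sec:cells}

In this section we build $K_A(S)$ from one piece for each stable tree, and deduce Proposition~\ref{prop:invariance}.

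For a stable tree $T$, let
\[
X_T=F(T)\times A^{E(T)}.
\]
A point of $X_T$ labels each vertex $v$ by a point $x_v\in F(\inp(v))$, and each edge, internal or external, by an element of $A$. The spaces $X(S)=\coprod_TX_T$ form an operad under grafting. The two labels that meet on the grafting edge are multiplied, with the one from the lower tree on the left. We use the same letter for an element of $S^1$ and its image in $A$.

\begin{defi}
Let $\sim$ be the equivalence relation on $X(S)$ generated by two moves.
\begin{enumerate}
\item \emph{Rotation} by $g\in S^1$ at a vertex $v$. Replace $x_v$ by $gx_v$, the label $a$ of the outgoing edge of $v$ by $ag^{-1}$, and the label $b$ of each incoming edge by $gb$.
\item \emph{Contraction} of an internal edge labeled $1$. Contract the edge and compose the labels of its two ends in $F$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{lemma:presentation}
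The quotient $X/{\sim}$ is the pushout $K_A$.
\end{lemma}

\begin{proof}
Both moves commute with grafting and with relabeling the leaves, so $X/{\sim}$ is an operad. Its composition is continuous by Fact~\ref{fact:top}(1).

By composing labels along trees, we see that an operad map $X\to\cO$ amounts to a map of monoids $A\to\cO(1)$ together with maps $f:F(S)\to\cO(S)$ for $|S|\ge2$, natural in bijections of $S$. It is invariant under contraction exactly when $f$ defines a map of operads $F\to\cO$. It is invariant under rotation exactly when~\eqref{eq:semidirect} holds in $\cO$. So a map out of $X/{\sim}$ is a pair of maps out of $K$ and $A$ which agree on $S^1$.
\end{proof}

Next we use up the rotations, which form an action of $(S^1)^{V(T)}$ on $X_T$. For each vertex $v$ of each stable tree, choose two distinct incoming edges $e$ and $e'$. Let $\theta_v:F(\inp(v))\to S^1$ record the direction from $e$ to $e'$ in the coordinate indexed by $\{e,e'\}$. Then $\theta_v(gx)=g\theta_v(x)$. Put
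\[
N(T)=\{(x_v)\in F(T):\theta_v(x_v)=1\text{ for all }v\},
\]
and let $\No(T)$ and $\partial N(T)$ be its intersections with $\Fo(T)$ and $\partial F(T)$. Rotating by $\theta_v(x_v)^{-1}$ at each vertex $v$ gives a continuous retraction
\[
\rho:X_T\to N(T)\times A^{E(T)}
\]
which is constant on the orbits of the action.

The inclusion $\partial F(T)\to F(T)$ is a closed cofibration, since the boundary of a compact topological manifold has a collar. Taking $A=I$, the map $\rho$ exhibits $\partial N(T)\to N(T)$ as a retract of this inclusion. So $\partial N(T)\to N(T)$ is a closed cofibration as well.

\begin{lemma}\label{lemma:normal}
Each point of $K_A(S)$ has exactly one representative in $\coprod_T\No(T)\times A^{E(T)}$.
\end{lemma}

\begin{proof}
Let $\xi\in X(S)$. By Fact~\ref{fact:F}, each vertex label of $\xi$ is the composite of a unique stable tree of interior points. Substitute that tree for the vertex and label the new edges by $1$. Call the result the \emph{expansion} $\varepsilon(\xi)$. Then $\rho\varepsilon(\xi)$ is equivalent to $\xi$ and has the required form, and it equals $\xi$ if $\xi$ already had that form. It remains to show that the moves do not change $\rho\varepsilon(\xi)$.

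A contraction does not change $\varepsilon(\xi)$, by the uniqueness in Fact~\ref{fact:F}. A rotation by $g$ at $v$ changes $\varepsilon(\xi)$ by rotation by $g$ at all the vertices which replace $v$. This is because $g$ acts on $F$ by an operad automorphism, and each new edge receives the label $g1g^{-1}=1$. Since $\rho$ is constant on orbits, we are done.
\end{proof}

We call this representative the \emph{normal form}. Now fix $S$ with $|S|\ge2$. Let $Y_k$ be the image of $\coprod_{|V(T)|\ge k}X_T$ in $K_A(S)$, topologized as a quotient of this disjoint union. We get a finite sequence
\[
\emptyset=Y_{|S|}\to\dots\to Y_2\to Y_1=K_A(S).
\]

\begin{lemma}\label{lemma:cells}
There is a pushout square of spaces, natural in $A$:
\[
\xymatrix{
\displaystyle\coprod_{|V(T)|=k}\partial N(T)\times A^{E(T)}\ar[r]\ar[d]&Y_{k+1}\ar[d]\\
\displaystyle\coprod_{|V(T)|=k}N(T)\times A^{E(T)}\ar[r]&Y_k.}
\]
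\end{lemma}

\begin{proof}
Expansion fixes a tree whose vertex labels are all interior, and otherwise increases the number of vertices. So $Y_k$ consists of the points whose normal form has at least $k$ vertices, and the top map is defined. By Lemma~\ref{lemma:normal}, the square is a pushout of sets.

To see that the top map is continuous, fix $T$ with $k$ vertices. Let $T'$ run over the stable trees which become $T$ when one edge is contracted. By Fact~\ref{fact:F}, composition gives a surjection $\coprod_{T'}F(T')\to\partial F(T)$. This is a map of compact Hausdorff spaces, so it is a quotient map, and it remains one after taking the product with $A^{E(T)}$. The composite $F(T')\times A^{E(T)}\to Y_{k+1}$ is continuous, because it factors through $X_{T'}$ by labeling the extra edge $1$. Hence $\partial F(T)\times A^{E(T)}\to Y_{k+1}$ is continuous, and so is its restriction.

Finally, the quotient map defining $Y_k$ factors, by means of $\rho$, through the continuous map
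\[
Y_{k+1}\sqcup\coprod_{|V(T)|=k}N(T)\times A^{E(T)}\longrightarrow Y_k.
\]
Therefore this too is a quotient map, and $Y_k$ has the pushout topology.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invariance}]
In arity one the map is $A\to A'$ itself. In higher arity, consider the square of Lemma~\ref{lemma:cells}. Its left side is a closed cofibration, and $A\to A'$ induces weak equivalences on its two left corners. By the gluing lemma, if it induces a weak equivalence on $Y_{k+1}$, then it induces one on $Y_k$. Descending induction from $Y_{|S|}=\emptyset$ finishes the proof.
\end{proof}

\begin{remark}
For $|S|=3$, the space $Y_2$ is three copies of $A^5$, and the space $N$ of the one-vertex tree is a pair of pants. Thus $K_A(S)$ is obtained by attaching $N\times A^4$ to these copies, one for each boundary circle. When $A$ is weakly contractible, this kills the three circles up to homotopy and yields the sphere $\Mbar(S)$.
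\end{remark}

\section{Recovering the Deligne--Mumford--Knudsen compactification}\label{sec:dmk}

This section identifies the strict quotient $K_I$. As operads of sets, $F$ and $\Mbar$ are free on $\Fo$ and $\M$. So the projections $\Fo(S)\to\M(S)$ extend to a map $q:F\to\Mbar$ of operads of sets, and $q(gx)=q(x)$ for $g\in S^1$. This is the familiar blow-down map. We check its continuity for completeness.

\begin{lemma}\label{lemma:q}
The map $q$ is continuous.
\end{lemma}

\begin{proof}
Take a stable $S$-tree with a configuration $x_v:\inp(v)\to\C$ of distinct points at each vertex, and a three-element subset $J\subset S$. Let $v$ be the highest vertex lying below all of $J$. Sending a leaf to the edge through which it reaches $v$ gives a nonconstant map
\[
z_J:J\to\inp(v)\xrightarrow{\ x_v\ }\C.
\]
If the labeled tree is read as a point of $F(S)$, then $z_J$ represents its coordinate in $\Sigma(J)$. If it is read as a point of $\Mbar(S)$, then $z_J$ represents its image in $\Mbar(J)=\Sigma(J)/S^1$. So the composite of $q$ with the forgetful map
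\[
\Phi:\Mbar(S)\to\prod_{|J|=3}\Mbar(J)
\]
is continuous. It is enough to show that $\Phi$ is an embedding, and by Fact~\ref{fact:M} it is enough to show that it is injective.

A subset $L\subset S$ with $|L|\ge2$ is the set of leaves above a vertex if and only if $z_{\{s,t,u\}}$ identifies $s$ and $t$ for all distinct $s,t\in L$ and all $u\notin L$. So $\Phi$ determines the tree. It then determines each $x_v$ modulo $\Aff$, because it determines the ratios $(x_v(e'')-x_v(e))/(x_v(e')-x_v(e))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dmk}]
The map $q$ and the trivial map $S^1\to\Mbar$ satisfy~\eqref{eq:semidirect}, so they define a map of topological operads $K_I\to\Mbar$. On normal forms it is the bijection
\[
\coprod_T\No(T)\longrightarrow\coprod_T\prod_{v\in V(T)}\Fo(\inp(v))/S^1=\Mbar(S).
\]
The space $K_I(S)$ is compact, being a quotient of $\coprod_TF(T)$, and $\Mbar(S)$ is Hausdorff. So this bijection is a homeomorphism.
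\end{proof}

\section{Homotopy pushouts along unary cells}\label{sec:proper}

This section contains no geometry. The argument is the usual filtration of a cell attachment. It needs no cofibrancy assumption on $\cO$, because in the absence of operations of arity zero the trees involved have no automorphisms.

\begin{proof}[Proof of Proposition~\ref{prop:proper}]
First let $\cO^+$ be obtained from $\cO$ by attaching one cell $D^n$ in arity one along a map $\alpha:\partial D^n\to\cO(1)$. The coproduct of $\cO$ with the free monoid on $D^n$ has spaces
\[
\coprod_T\cO(T)\times(D^n)^{E^{\mathrm{int}}(T)},\qquad\text{where }\cO(T)=\prod_{v\in V(T)}\cO(\inp(v)).
\]
Here $T$ runs over all $S$-trees with at least one vertex, stable or not. To compose, one grafts and then contracts the new edge by composing in $\cO$. The operad $\cO^+$ is the quotient in which an internal edge labeled $z\in\partial D^n$ may be contracted, by composing the labels of its ends with $\alpha(z)$ between them.

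Contracting all such edges gives each point a unique representative with no edge label in $\partial D^n$. Let $Z_m$ be the quotient of the part of the disjoint union where $T$ has at most $m$ internal edges. Then $Z_0=\cO(S)$, the colimit of the $Z_m$ is $\cO^+(S)$, and $Z_m$ is obtained from $Z_{m-1}$ by pushing out along the closed cofibration
\[
\coprod_{|E^{\mathrm{int}}(T)|=m}\cO(T)\times\partial\bigl((D^n)^m\bigr)\longrightarrow\coprod_{|E^{\mathrm{int}}(T)|=m}\cO(T)\times(D^n)^m.
\]
The attaching map is continuous because it is continuous on each of the $m$ closed faces of the boundary. In particular $\cO(S)\to\cO^+(S)$ is a closed inclusion. Each map $\cO(T)\to\cO'(T)$ is a weak equivalence, so Fact~\ref{fact:top}(3) and~(4) show that $\cO^+\to(\cO')^+$ is a weak equivalence.

Sequential colimits of operads are computed one arity at a time. By transfinite induction and Fact~\ref{fact:top}(4), the proposition therefore holds when $H\to H'$ is a relative cell complex with all cells in arity one. In general, $H'$ is a retract under $H$ of a relative cell complex $H\to H''$. Since $H''$ maps to $H'$, all its cells have arity one. A retract of a weak equivalence is a weak equivalence, so the general case follows.
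\end{proof}

\section{Returning to the framed little disks}\label{sec:disks}

It remains to compare $K$ with $\fld$. We repeat the definition of $F$ with disks in place of points, and obtain an operad which contains both $F$ and $\ld$.

By a \emph{disk} we now mean a map $(c,r):z\mapsto c+rz$ with $c\in\C$ and real $r\ge0$. Containment and disjointness refer to the images of the closed unit disk. Disks form a monoid under composition. Let $\Delta$ be the submonoid of those contained in the unit disk.

For $|J|\ge2$, let $\widehat\Sigma(J)$ be the space of $J$-indexed families of disks, at least two of which are disjoint, modulo the left action of $\Aff_+$. The centers in such a family are not all equal. So the conditions $\sum c_s=0$ and $\sum|c_s|^2=1$ pick out representatives continuously. Put
\[
\widehat P(S)=\Delta^S\times\prod_{J\subset S,\ |J|\ge2}\widehat\Sigma(J).
\]
Given $(d,x)\in\widehat P(S)$ and $(d',y)\in\widehat P(S')$, let $d'_s$ be the identity for $s\in S\setminus\{i\}$. Define $(d,x)\circ_i(d',y)=(d'',w)$ by
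\[
d''_s=d_{\pi(s)}\,d'_s,\qquad
w_J=\begin{cases}
y_J&\text{if }J\subset S',\\[2pt]
\bigl(x_{\pi(J)}(\pi(s))\,d'_s\bigr)_{s\in J}&\text{otherwise.}
\end{cases}
\]
In the second case each disk of $x_{\pi(J)}$ is replaced by one or more disks inside it, so some two are still disjoint.

These continuous maps make $\widehat P$ an operad. Indeed, in whatever order one composes along a tree, the coordinate indexed by $J$ is found in the same way. One takes the appropriate coordinate at the highest vertex below all of $J$, and composes it with the elements of $\Delta$ along the paths up to the leaves in $J$. The circle acts on $\widehat P$ by automorphisms, rotating all centers.

There are two equivariant maps of operads
\[
\ld\xrightarrow{\ j\ }\widehat P\xleftarrow{\ \iota\ }F.
\]
The first is $j(d)=(d,(d|_J)_J)$. It respects composition because for $J\subset S'$ the families $(d_id'_s)_{s\in J}$ and $(d'_s)_{s\in J}$ differ by $d_i\in\Aff_+$. The second takes the unit to the unit. In higher arity it sets every $d_s$ equal to $(0,0)$ and regards the points of each $x_J$ as disks of radius zero. It respects composition because $(c,0)\,d=(c,0)$ for every disk $d$.

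\begin{defi}
Let $B(S)$ be the closure of $j(\ld(S))$ in $\widehat P(S)$. By continuity, $B$ is an $S^1$-invariant suboperad of $\widehat P$.
\end{defi}

\begin{lemma}\label{lemma:B}
The image of $\iota$ lies in $B$, and $j:\ld\to B$ and $\iota:F\to B$ are weak equivalences.
\end{lemma}

\begin{proof}
In arity one, $F(1)$ is a point, while $\ld(1)$ and $B(1)=\Delta$ are convex. So let $|S|\ge2$.

Let $p:\widehat P(S)\to P(S)$ keep only the centers of the families $x_J$. Then $pj$ is the center map $\ld(S)\to\Fo(S)$, which is surjective. Taking closures, $p$ maps $B(S)$ into $F(S)$. For $t\in[0,1]$, the disk $(0,t)$ lies in $B(1)$. Composing with it at the output and at every input gives a homotopy
\[
h_t:B(S)\to B(S),\qquad h_1=\mathrm{id},\quad h_0=\iota p.
\]
Thus $B(S)$ contains $h_0j(\ld(S))=\iota(\Fo(S))$, and being closed, it contains $\iota(F(S))$. Since $p\iota$ is the identity, $\iota$ and $p$ are inverse homotopy equivalences between $F(S)$ and $B(S)$.

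It now suffices to see that $pj$ is a homotopy equivalence. Writing $U$ for the open unit disk, it factors as
\[
\ld(S)\to\Emb(S,U)\to\Emb(S,\C)\to\Fo(S)\to F(S).
\]
The first map has a section and convex fibers. The second is induced by an embedding isotopic to a homeomorphism. The third is a trivial bundle with contractible fiber $\Aff_+$. The last is the inclusion of the interior of a manifold with boundary. All four are homotopy equivalences.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disks}]
The maps of Lemma~\ref{lemma:B} are equivariant, so they induce weak equivalences
\[
\fld=\ld\rtimes S^1\longrightarrow B\rtimes S^1\longleftarrow F\rtimes S^1=K
\]
of operads under $S^1$.
\end{proof}

\appendix

\section{Topological and model category background}\label{app:background}

Spaces are compactly generated and weak Hausdorff. A \emph{closed cofibration} of spaces is a closed inclusion with the homotopy extension property. Such maps are stable under retracts, pushouts, and products with any space. We use the following standard results; see~\cite[Section~2.4]{Ho} and~\cite[Appendix]{BV}.

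\begin{fact}\label{fact:top}\leavevmode
\begin{enumerate}
\item In the category of $k$-spaces, a finite product of quotient maps is a quotient map.
\item Pushouts along closed inclusions, and colimits of sequences of closed inclusions, preserve the weak Hausdorff property.
\item (The gluing lemma.) Consider a map between two pushout diagrams of spaces, in both of which the left leg is a closed cofibration. If it is a weak equivalence on the three objects, then it induces a weak equivalence of pushouts.
\item A termwise weak equivalence between two sequences of closed inclusions, possibly transfinite, induces a weak equivalence of colimits.
\end{enumerate}
\end{fact}

The quotients in Sections~\ref{sec:cells} and~\ref{sec:proper} are formed in $k$-spaces, where they have the expected underlying sets. The filtrations given there, together with~(2), show that they are weak Hausdorff. So they have the same universal properties in our category.

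Topological operads form a model category in which the weak equivalences and fibrations are the maps that are weak homotopy equivalences and Serre fibrations in each arity~\cite[Theorem~3.2]{BM}. This is the model structure used in~\cite{DC}. Its generating cofibrations, or \emph{cells}, are obtained by applying the free operad functor to $\mathbb S_m\times\partial D^n\to\mathbb S_m\times D^n$, placed in arity $m$, where $\mathbb S_m$ is the symmetric group. Every cofibration is a retract, under its domain, of a relative cell complex.

A \emph{cofibrant model} of a pushout diagram is a diagram of cofibrant objects and cofibrations, together with an objectwise weak equivalence to the given diagram. The \emph{homotopy pushout} is the pushout of a cofibrant model. Up to a zigzag of weak equivalences, it is independent of the model and is unchanged by objectwise weak equivalences of diagrams~\cite[Section~5.2]{Ho}.

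\section{Trees}\label{app:trees}

For a nonempty finite set $S$, an \emph{$S$-tree} is a finite non-planar rooted tree with leaves labeled bijectively by $S$, drawn with the root at the bottom. Every vertex $v$ has one outgoing edge and a nonempty set $\inp(v)$ of incoming edges. We write $V(T)$ for the set of vertices and $E(T)$ for the set of all edges, including the root edge and the leaf edges. The set $E^{\mathrm{int}}(T)$ of \emph{internal} edges consists of those joining two vertices.

Every vertex lies below a leaf, so an $S$-tree has no nontrivial automorphisms, and we identify isomorphic $S$-trees. A tree is \emph{stable} if every vertex has at least two incoming edges. There are finitely many stable $S$-trees, each with at most $|S|-1$ vertices. For $|S|=1$, the only one is a single edge with no vertex.

\end{document}
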